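\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathop{\mathbb E}\nolimits}
\DeclareMathOperator{\dist}{dist}

\title{Simple Tabulation Can Expand up to Nearly the Alphabet Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple tabulation function $h:\Phi^c\to\Psi^d$ looks up each of the $c$
characters of a key in a table and returns the exclusive-or of the results.
Thorup [FOCS'13] showed that with random tables and $d=O(c)$, it is a
lossless expander for key sets of size up to $|\Psi|^{1/(5c)}$. Through
double tabulation, this set size becomes the independence of a hash function.

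We show that the factor $1/c$ in the exponent is not inherent in simple
tabulation. Let $|\Phi|\le|\Psi|$ and fix any $\eta>0$. We give an efficient
randomized way of filling the tables so that, with $d=c^{O(1)}$, all sets of
size up to $|\Psi|^{1-\eta}$ expand losslessly. This range is optimal when $d$
does not grow with the alphabet. More generally, $d=O(c\,t^{O(1)})$ suffices
for sets of size $|\Psi|^{t/c}$, for any $1\le t\le(1-\eta)c$. Double
tabulation can thus be made $|\Psi|^{1-\eta}$-independent without changing how
it is evaluated.

For fully random tables and $d=O(c)$, we raise the set size to
$|\Psi|^{(1-\eta)/c}$, and we lower the failure probability from
$|\Psi|^{-\Omega(d/c)}$ to the optimal $|\Psi|^{-\Omega(d)}$.
\end{abstract}

\section{Introduction}

\paragraph{Independent hashing}
A random function is \emph{$k$-independent} \cite{WC81} if its values on any
$k$ distinct keys are independent and uniform. A random polynomial achieves
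this with $O(k)$ operations per key. Siegel \cite{Sie04} showed that the time
need not depend on $k$ if we have random tables and a quickly computable
unbalanced expander.

\paragraph{Expansion and uniqueness}
Let $f:U\to\Psi^d$, and write $[d]=\{0,\dots,d-1\}$. The \emph{output position
characters} of a key $x$ are the pairs $(j,f(x)_j)$, $j\in[d]$. Such a pair is
\emph{unique} for a key set $X$ if exactly one key of $X$ produces it. We call
$f$ \emph{$k$-unique} if every nonempty $X$ with $|X|\le k$ has a unique pair.
We call $f$ a \emph{$(k,\eps)$-expander} if every such $X$ has more than
$(1-\eps)d|X|$ distinct pairs. More than $(1-2\eps)d|X|$ of the pairs are then
unique, so a $(k,1/2)$-expander is $k$-unique.

\paragraph{Simple and double tabulation}
All alphabets consist of the bit strings of some length, and $\lg=\log_2$.
Keys come from $U=\Phi^c$, and $u=|U|$. Tables $h_0,\dots,h_{c-1}$ indexed by
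$\Phi$ define the \emph{simple tabulation function}
\[h(x)=h_0(x_0)\oplus\cdots\oplus h_{c-1}(x_{c-1}).\]
If $h:\Phi^c\to\Psi^d$ is $k$-unique and $r$ is a simple tabulation function
on $\Psi^d$ with fully random tables, then $r\circ h$ is $k$-independent
\cite{Sie04}, \cite[Lemma 2]{Tho13}. This is \emph{double tabulation}. Only
the uniqueness of $h$ matters here, so we may fill its tables as we like.

Thorup \cite[Theorem 1]{Tho13} analyzed fully random tables with $d\ge6c$ and
$k=|\Psi|^{1/(5c)}$. Assuming $c=|\Phi|^{o(1)}$ and $(c+d)^c=|\Psi|^{o(1)}$,
he proved that $h$ is $k$-unique except with probability
$o(|\Phi|^2/|\Psi|^{d/(2c)})$, and a $(k,\eps)$-expander except with
probability $o(|\Phi|^2/|\Psi|^{\eps d/(2c)})$. Since $r$ stores $d|\Psi|$
random values, one would hope for $k$ close to $|\Psi|$.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|l|}\hline
Tables & Output characters $d$ & Uniqueness $k$ & Reference\\\hline
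fully random & $6c$ & $|\Psi|^{1/(5c)}$ & \cite{Tho13}\\
explicit, linear & $(\lg u)^{O(1)}$ & $|\Psi|^{1-\eta}$ & \cite{GUV09,Che10}\\\hline
fully random & $6c$ & $|\Psi|^{(1-\eta)/(2c)}$ & Theorem \ref{thm:random}\\
fully random & $O(c)$ & $|\Psi|^{(1-\eta)/c}$ & Theorem \ref{thm:random}\\
partly random & $O(c\,t^{O(1)})$ & $|\Psi|^{t/c}$, \ $1\le t\le(1-\eta)c$ & Theorem \ref{thm:main}\\
partly random & $c^{O(1)}$ & $|\Psi|^{1-\eta}$ & Theorem \ref{thm:main}\\\hline
\end{tabular}
\end{center}
\caption{Simple tabulation with $\Phi=\Psi$ large and $\eta>0$ fixed.}
\label{tab}
\end{table}

\subsection{Results}
Table \ref{tab} compares our bounds with the earlier ones.

\paragraph{Expansion in the whole range}
Our main result reaches $k=|\Psi|^{1-\eta}$ with a degree that does not depend
on the size of the alphabets.

\begin{theorem}\label{thm:main}
There is an absolute constant $A$, and for all $\eta,\eps\in(0,1)$ a constant
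$K$, such that the following holds. Let $c\ge1$, $|\Psi|\ge\max\{|\Phi|,K\}$,
and $2\le k\le|\Psi|^{1-\eta}$. Put
\[t=\left\lceil\frac{c\lg k}{\lg|\Psi|}\right\rceil\le c.\]
For some $d\le Kc\,t^A$, a randomized algorithm fills the tables of a simple
tabulation function $h:\Phi^c\to\Psi^d$ so that, with probability at least
$1-|\Psi|^{-c}$, $h$ is a $(k,\eps)$-expander. For fixed $\eta$ and $\eps$, it
spends time polynomial in $c\lg|\Psi|$ per table entry.
\end{theorem}

There is no restriction on the growth of $c$. Thorup's set size falls under
$t=1$, and we keep $d=O(c)$ when his exponent is multiplied by any constant.
For $\Phi=\Psi$ and $c\ge2$, the theorem is close to optimal in two respects.
Injectivity requires $d\ge c$, so our degree is polynomial in the best
possible. Also, Siegel's lower bound \cite{Sie04} (see
\cite[Table 1]{CPT15}) implies that for constant $d$, no function of any kind
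is $|\Psi|^{1-o(1)}$-unique.

\paragraph{High independence by double tabulation}
Take $\Phi=\Psi$ and $\eps=1/2$, on a word RAM where a key or a hash value
fits in a word. An entry of a table $h_i$ then takes $O(d/c)$ words, so
$r\circ h$ is evaluated in $O(d)$ time.

\begin{corollary}\label{cor:double}
Fix $\eta>0$, let $c\ge 2$, and let $|\Phi|=u^{1/c}$ be large enough. With
probability at least $1-1/u$ over a one-time choice of $h$, double tabulation
is $u^{(1-\eta)/c}$-independent, using $O(c^{A+1}u^{1/c})$ space and
$O(c^{A+1})$ time.
\end{corollary}

The independence proved for double tabulation in \cite{Tho13} is
$u^{\Omega(1/c^2)}$, with $O(c)$ time.

\paragraph{Fully random tables}
We also strengthen Thorup's theorem in its original setting. The bound is
not asymptotic, and it is used in the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:random}
Let $h:\Phi^c\to\Psi^d$ be a simple tabulation function whose tables are
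$k$-independent and independent of each other. For $\eps\in(0,1)$ and
$0<q\le\eps d/c$, put
\[p=\frac{e\,d\,k^c}{q\,|\Psi|},\qquad Z=c\,|\Phi|\,k^c\,p^{\,q}.\]
If $Z\le1/2$, then $h$ is a $(k,\eps)$-expander except with probability at
most $2Z^2p^{\,\eps d-qc}$.
\end{theorem}

To read this bound, let $\Phi=\Psi$ grow and let
$2\le k\le|\Psi|^{\theta/c}$ for a fixed $\theta<1$. Then $c\le\lg|\Psi|$.
With $\eps=1/2$ and a fixed $q=d/(2c)$, we get
$Z\le|\Psi|^{1+\theta-q(1-\theta)+o(1)}$. So $h$ is $k$-unique with
probability $1-o(1)$ whenever
\[\theta<\frac{d-2c}{d+2c}.\]
This allows any $\theta<1/2$ for $d=6c$, and any $\theta<1$ for a suitable
$d=O(c)$, where \cite{Tho13} has $\theta=1/5$. For fixed $\eps$ and large
enough $d/c$, the choice $q=\eps d/(2c)$ gives failure probability
$|\Psi|^{-\Omega(d)}$. The order of this exponent is optimal, since two given
keys collide in all positions with probability $|\Psi|^{-d}$.

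\paragraph{What remains open}
The ideal statement is that fully random tables reach $k=|\Psi|^{1-\eta}$ with
$d=O(c)$. We neither prove nor refute this. Theorem \ref{thm:main} attains the
range, but with structured tables and polynomial degree. Its constants are
large, and we make no practical claim for it.

\subsection{Thorup's coding argument and its limit}
Thorup turns a non-expanding set into many independent equations
$h(x)_j=h(y)_j$ among the table entries. Each holds with probability
$1/|\Psi|$, and a union bound works if there are far fewer than $|\Psi|$ ways
of naming an equation. Given the characters in use, he has about $k^{2c}$
ways. We get down to $k^c$ by letting many equations share the key $x$. We
cannot afford to name the set itself, for $k$ keys may touch as few as
$ck^{1/c}$ table entries.

To get beyond $k^c\approx|\Psi|$, we let an output character be a pair
$(g(x),f(x))$. The map $g$ comes from a small family of $\F$-linear maps that
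break every set of $k$ keys into fibers, most of which have size
$|\Psi|^{O(1/c)}$. The function $f$ comes from a list of random simple
tabulation functions, and only has to separate keys within a fiber. Linear
maps are simple tabulation functions, hence so is the pair. Most of our work
goes into building the linear family with only $c^{O(1)}$ members and outputs
of barely more than $\lg k$ bits.

Linear maps alone would not do. If $\Phi=\Psi$, $c\ge2$ and $h$ is linear,
pick a nonzero kernel vector for each output position. Their span has at most
$2^d$ keys and no unique output position character.

\subsection{Other related work}
Christiani, Pagh and Thorup \cite{CPT15} obtain $|\Phi|^{1-\eta}$-independence
in $O(c\lg c)$ time, which for growing $c$ is faster than Corollary
\ref{cor:double}. Their expander is a recursive scheme with a growing number
of dependent rounds of lookups. It gives no better bound for simple or double
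tabulation. Optimal bounds in the cell probe model are given in \cite{LPPPYZ24}.

The expanders of Guruswami, Umans and Vadhan \cite{GUV09} have a linear
version, due to Cheraghchi \cite{Che10}. This is a simple tabulation function,
but its degree is polylogarithmic in $u$. As we just saw, a linear
construction cannot have constant degree.

Our linear family starts from the somewhere condenser of Li and Zhong
\cite{LZ24}, which rests on dimension expanders and the polynomial
Freiman--Ruzsa theorem \cite{GGMT25}. Lemma \ref{lem:halve} is a Shannon
entropy version of their result. Li \cite{Li26} uses a linear somewhere
condenser with a curve merger to obtain many good linear views of a source,
which is related to our Lemma \ref{lem:rate}. Collecting leftover entropy with
a fresh seed, and condensing repeatedly, are standard techniques
\cite{WZ99,RSW06}. The reducers of Section \ref{sec:reducers} are close to the
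list-invertible functions of Bauwens and Zimand \cite{BZ19}.

\section{The analysis of random tables}\label{sec:random}
In this section we prove Theorem \ref{thm:random}. As in \cite{Tho13}, a key
$x$ is identified with its set of input position characters $(i,x_i)$, and for
any set $S$ of these, $h(S)$ is the exclusive-or of their table entries. Thus
$h(x)_j=h(y)_j$ if and only if $h(x\triangle y)_j=0$. The ordering by
frequency below is also from \cite{Tho13}. Put $q'=\eps d-qc\ge0$.

\paragraph{Finding many equations}
Suppose that $X$ is nonempty, $|X|\le k$, and $X$ has at most $(1-\eps)d|X|$
distinct output position characters. Let $\alpha_1,\dots,\alpha_{\ell^*}$ be
its input position characters, where $\alpha_i$ lies in $n_i$ keys and
$n_1\ge\dots\ge n_{\ell^*}>n_{\ell^*+1}=0$. The \emph{pivot} of two distinct
keys is the last element of their symmetric difference. If keys are ordered by
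$\sum_{\alpha_i\in x}2^i$, then the pivot belongs to the larger key.

For $x\in X$ containing $\alpha_i$, let $J(x,i)$ be the set of $j\in[d]$ such
that $h(x)_j=h(y)_j$ for some $y\in X$ whose pivot with $x$ is $\alpha_i$.
Choose $x^i\ni\alpha_i$ maximizing $|J(x^i,i)|$, and let $\varphi_i$ be this
maximum. There are at least $\eps d|X|$ pairs $(x,j)$ such that $x$ collides
in position $j$ with a smaller key. Each has $j\in J(x,i)$ for some
$\alpha_i\in x$. Hence
\begin{equation}\label{eq:many}
\sum_i n_i\varphi_i\ge\eps d|X|.
\end{equation}
If $\sum_{i\le\ell}\varphi_i<q\ell+q'$ held for all $\ell\ge1$, summation by
parts would give
\[\sum_i n_i\varphi_i=\sum_\ell(n_\ell-n_{\ell+1})\sum_{i\le\ell}\varphi_i
<q\sum_in_i+q'n_1\le(qc+q')|X|,\]
contradicting \eqref{eq:many}. So some $\ell$ has
$\sum_{i\le\ell}\varphi_i\ge\lceil q\ell+q'\rceil$. A symmetric difference of
distinct keys has at least two elements, so $\varphi_1=0$ and $\ell\ge2$.

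\paragraph{Codes}
Let $L$ be a list of distinct input position characters, at most $k$ in each
position. A \emph{trace} is a subset of $L$ with at most one element in each
position, and exactly one in each position where $L$ has $k$ elements. There
are at most $k^c$ traces. A \emph{code} of length $\ell$ consists of
\begin{enumerate}
\item such a list $L=(\alpha_1,\dots,\alpha_\ell)$, and a trace $S_i$ for each
$i\le\ell$;
\item a set $I\subseteq\{1,\dots,\ell\}\times[d]$ of size
$\nu=\lceil q\ell+q'\rceil$;
\item for each $(i,j)\in I$, a trace $S_{i,j}$ such that $\alpha_i$ is the last
element of $S_i\triangle S_{i,j}$.
\end{enumerate}
The code \emph{matches} $h$ if $h(S_i\triangle S_{i,j})_j=0$ for all
$(i,j)\in I$.

The set $X$ yields a matching code with $\ell\ge2$. Take the prefix $L$ found
above, $S_i=x^i\cap L$, any $\nu$ pairs $(i,j)$ with $i\le\ell$ and
$j\in J(x^i,i)$, and $S_{i,j}=y\cap L$ for a corresponding key $y$. These are
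traces because $X$ uses at most $k$ characters in each position. Moreover
$S_i\triangle S_{i,j}=x^i\triangle y$, because the latter set lies in $L$.

\paragraph{The union bound}
Fix a code. The vectors $h(\alpha_1),\dots,h(\alpha_\ell)$ are independent and
uniform. If we reveal them in order, each $(i,j)\in I$ prescribes
$h(\alpha_i)_j$ in terms of earlier vectors. So the code matches with
probability $|\Psi|^{-\nu}$. We have $\binom{\ell d}{\nu}\le(ed/q)^\nu$, and
$Z\le1/2$ implies $p<1$. The probability that some code of length $\ell$
matches is therefore at most
\[(c|\Phi|k^c)^\ell\binom{\ell d}{\nu}\frac{k^{c\nu}}{|\Psi|^\nu}
\le(c|\Phi|k^c)^\ell p^\nu\le Z^\ell p^{q'}.\]
Summing over $\ell\ge2$ proves Theorem \ref{thm:random}.\qed

\section{Reducers}\label{sec:reducers}
The rest of the paper proves Theorem \ref{thm:main}. From now on,
$m=\lg|\Psi|\ge\lg|\Phi|$.

A \emph{family} is a list $G=(g_s)_{s\in\{0,1\}^\sigma}$ of functions from a
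common domain to $\{0,1\}^w$. It has \emph{seed length} $\sigma$ and
\emph{width} $w$, and both can be increased by padding. Seeds are always
uniform. A family is \emph{linear} if all its members are $\F$-linear. We
write $H$ and $I$ for Shannon entropy and mutual information, in bits.

\begin{definition}
For reals $a,b,\eps\ge0$, the family $G$ is an \emph{$(a,b,\eps)$-reducer} if
every set $X$ with $|X|\le2^a$ has subsets $X_s$ such that $g_s$ is at most
$2^b$-to-one on $X_s$, and $\Pr_s[x\notin X_s]\le\eps$ for every $x\in X$. The
elements of $X_s$ are said to be \emph{kept}.
\end{definition}

If $a<1$, a family of width $0$ is an $(a,0,0)$-reducer. If $G$ is an
$(a,0,\eps/2)$-reducer with $\eps>0$, then $x\mapsto(g_s(x))_s$ is a
$(2^a,\eps)$-expander with $d=2^\sigma$. So our goal is such a reducer of
width $m$ that consists of simple tabulation functions.

\begin{lemma}\label{lem:peel}
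Suppose every nonempty $X$ with $|X|\le2^a$ contains an $x$ with
\[\Pr_s\big[\,|X\cap g_s^{-1}(g_s(x))|>2^b\,\big]\le\eps.\]
Then $G$ is an $(a,b,\eps)$-reducer. For $b>0$, the hypothesis holds if
$\E_sH(Y\mid g_s(Y))\le\eps b$ whenever $Y$ is uniform on at most $2^a$ points.
\end{lemma}
\begin{proof}
Remove such elements from $X$ one at a time. Put $x$ in $X_s$ if its fiber
under $g_s$ had at most $2^b$ remaining elements just before $x$ was removed.
In any fiber, all members of $X_s$ were present when the first of them was
removed, so there are at most $2^b$ of them. For the last claim,
$H(Y\mid g_s(Y))$ is the expected logarithm of the size of the fiber of $Y$.
Apply Markov's inequality and fix the best $x$.
\end{proof}

\begin{lemma}\label{lem:combine}
Let $G$ be an $(a,b,\eps_1)$-reducer, $F$ an $(a,b_1,\eps_2)$-reducer on the
range of $G$, and $F'$ a $(b,b_2,\eps_3)$-reducer on the domain of $G$. Then
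the functions
\[x\mapsto\big(f_{s'}(g_s(x)),\ f'_{s'}(x)\big)\]
form an $(a,b_1+b_2,\eps_1+\eps_2+\eps_3)$-reducer with seed length
$\sigma_G+\max\{\sigma_F,\sigma_{F'}\}$.
\end{lemma}
\begin{proof}
Keep $x$ if $x\in X_s$, if $F$ keeps $g_s(x)$ as an element of $g_s(X)$, and
if $F'$ keeps $x$ as an element of $X_s\cap g_s^{-1}(g_s(x))$. Neither of the
last two sets depends on $s'$, so a union bound gives the error. Among kept
elements, an output leaves at most $2^{b_1}$ choices for $g_s(x)$, and each
leaves at most $2^{b_2}$ choices for $x$.
\end{proof}

We use two special cases often. If $F$ is the identity, we \emph{concatenate}
$G$ and $F'$ and get an $(a,b_2,\eps_1+\eps_3)$-reducer. If $F'$ has width
$0$, we \emph{compose} $G$ and $F$ and get an $(a,b+b_1,\eps_1+\eps_2)$-reducer.

\begin{lemma}\label{lem:entropy}
Let $G$ be an $(a,b,\eps)$-reducer with $a$ an integer. If $Y$ is uniform on
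at least $2^a$ points, then $\E_sH(g_s(Y))\ge(1-\eps)a-b-1$.
\end{lemma}
\begin{proof}
By concavity of entropy, we may assume that the support $X$ has exactly $2^a$
points. Revealing whether $Y\in X_s$ shows that
$H(Y\mid g_s(Y))\le1+b+a\Pr[Y\notin X_s]$.
\end{proof}

All the randomness in our construction enters through the next lemma.

\begin{lemma}\label{lem:base}
For every $\eps\in(0,1)$ there is a $K_0\ge1$ with the following property. Let
$1\le c'\le c$, $a\ge1$ and $K_0c'a\le w\le m$, and let $D\ge K_0cm/w$ be a
power of two. Then $D$ independent simple tabulation functions
$\Phi^{c'}\to\{0,1\}^w$ with fully random tables form an $(a,0,\eps)$-reducer,
except with probability at most $2^{-2cm}$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:random} with $k=\lfloor2^a\rfloor$, error $\eps/2$ and
$q=\eps D/(4c')$. For large $K_0$ we get
$p\le4ec'2^{ac'-w}/\eps\le2^{-w/2}$ and $Z\le2^{3m-\eps K_0m/8}\le1/2$. The
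failure probability is at most $p^{\eps D/4}\le2^{-\eps K_0cm/8}\le2^{-2cm}$.
In a $(k,\eps/2)$-expander, every nonempty set of at most $k$ keys has a key
that is unique in more than $(1-\eps)D$ positions. Now use Lemma
\ref{lem:peel}.
\end{proof}

\section{Halving with linear maps}\label{sec:halve}
Here we halve the length of a string while keeping more than half its entropy.
For $\F^n$-valued random variables, the Ruzsa distance is
\[\dist(P,Q)=H(P'+Q')-\tfrac12H(P)-\tfrac12H(Q),\]
where $P',Q'$ are independent copies of $P,Q$. It is symmetric, it satisfies
the triangle inequality, and $|H(P)-H(Q)|\le2\dist(P,Q)$; see \cite{GGMT25}.
Let $U_V$ be uniform on the subspace $V$. We rely on two published results.

\begin{theorem}[Gowers, Green, Manners and Tao {\cite[Theorem 1.8]{GGMT25}}]
\label{thm:pfr}
For all $\F^n$-valued $P,Q$ there is a subspace $V$ with
$\dist(P,U_V)+\dist(Q,U_V)\le11\dist(P,Q)$.
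\end{theorem}

\begin{theorem}[Bourgain and Yehudayoff \cite{BY13}, with Dvir and Shpilka
\cite{DS11}]\label{thm:dim}
There are absolute constants $D_0$ and $\alpha>0$ such that for every $n$, one
can construct in polynomial time linear maps $T_1,\dots,T_{D_0}$ on $\F^n$
with $\dim\sum_iT_iV\ge(1+\alpha)\dim V$ for all subspaces $V$ of dimension at
most $n/2$.
\end{theorem}

We need a small variation. Let $\partial_T(V)=\dim(V+TV)-\dim V$, the rank of
the induced map $V\to\F^n/V$. It is subadditive in $T$, and
$\partial_T(V^\perp)=\partial_{T^{\mathsf T}}(V)$. A singular matrix can be
written as $BNC$ with $B,C$ invertible and $N$ strictly upper triangular, so
it is the sum of the invertible matrices $B(\mathrm{Id}+N)C$ and $BC$. Apply
this to the singular ones among the $T_i$ and their transposes. We obtain a
list $\mathcal M$ of invertible matrices such that, for \emph{every} subspace
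$V$,
\begin{equation}\label{eq:dim}
\min\{\dim V,\ n-\dim V\}=O\Big(\max_{M\in\mathcal M}\partial_M(V)\Big).
\end{equation}
We add copies of the identity, at least one, to make the length of
$\mathcal M$ a constant power of two.

\begin{lemma}\label{lem:halve}
There is an absolute constant $\gamma\in(0,1/2]$, and for every $n$ a linear
family from $\F^n\times\F^n$ to $\F^n$ with seed length $O(1)$, such that the
following holds. If $\lambda\in(0,1]$ and $Y=(P,Q)$ has
$H(Q\mid P=x)\le(1-\lambda)n$ for all $x$, then
\[\E_sH(g_s(Y))\ge(1/2+\gamma\lambda)H(Y).\]
\end{lemma}
\begin{proof}
Let $Z_M=P+MQ$. We output $P$ with probability $3/8$, $Q$ with probability
$3/8$, and otherwise $Z_M$ for a uniform $M\in\mathcal M$. Put $\xi=H(Y)/2$.
Any two of $P,Q,Z_M$ determine $Y$, so
\[\E_sH(g_s(Y))=\xi+\tfrac14I(P;Q)+\tfrac18\E_M\big[I(P;Z_M)+I(Q;Z_M)\big].\]
Let $\Delta$ be the largest of these mutual informations, over all $M$. It
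suffices to show that $\lambda\xi=O(\Delta)$. We have
$2H(P)=2\xi+I(P;Q)+I(P;Z_M)-I(Q;Z_M)$, and symmetrically for $Q$ and $Z_M$.
Therefore
\[H(P),\,H(Q),\,H(Z_M)\le\xi+\Delta,\qquad
H(P\mid Q),\,H(Q\mid P)\ge\xi-\Delta.\]

We pass to independent variables by Tao's entropic
Balog--Szemer\'edi--Gowers argument \cite{Tao10}. Let $P_y$ be $P$ conditioned
on $Q=y$, and let $Q_x$ be $Q$ conditioned on $P=x$. Given $(P,Q)=(x,y)$, draw
$P'\sim P_y$ and $Q'\sim Q_x$ independently. Then
$H(P,Q,P',Q')\ge4\xi-2\Delta$, and both $(P',Q)$ and $(P,Q')$ are distributed
as $Y$. The variable $S=P'+MQ'$ is a function of the pair $(P',Q')$. It is
also the sum of the triple $(P'+MQ,\,P+MQ,\,P+MQ')$. The pair and the triple
together determine $(P,Q,P',Q')$. By submodularity,
\[H(S)\le5(\xi+\Delta)-(4\xi-2\Delta)=\xi+7\Delta.\]
Consequently, for each $M$,
\[\E_{(x,y)\sim Y}\dist(P_y,MQ_x)
=H(S\mid P,Q)-\tfrac12H(P\mid Q)-\tfrac12H(Q\mid P)\le8\Delta.\]
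So $\delta(x,y)=\max_M\dist(P_y,MQ_x)$ has expectation $O(\Delta)$.

Fix $(x,y)$ and write $\delta=\delta(x,y)$. Since $\mathcal M$ contains the
identity, Theorem \ref{thm:pfr} gives a subspace $V$ with
$\dist(P_y,U_V)+\dist(Q_x,U_V)\le11\delta$. In particular
$|\dim V-H(Q_x)|\le22\delta$. For every $M\in\mathcal M$,
\[\partial_M(V)=\dist(U_V,MU_V)
\le\dist(U_V,P_y)+\dist(P_y,MQ_x)+\dist(MQ_x,MU_V)\le12\delta.\]
The hypothesis and \eqref{eq:dim} now give
$\lambda H(Q_x)\le\min\{H(Q_x),\,n-H(Q_x)\}=O(\delta)$. Averaging over
$(x,y)$, we get $\lambda(\xi-\Delta)\le O(\Delta)$, as required.
\end{proof}

\section{Small fibers from few seeds}\label{sec:fibers}
We amplify Lemma \ref{lem:halve} in three steps. Given $a$, we say that a
family has \emph{loss} $\mu$ if $\E_sH(Y\mid g_s(Y))\le\mu H(Y)$ for every $Y$
supported on at most $2^a$ points. The bound on the support survives
conditioning on $Y$ and applying functions to $Y$.

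\begin{lemma}\label{lem:eighth}
There is an absolute constant $K_1$ such that for $a\ge1$ and $N\ge K_1a$,
there is a linear family on $\F^N$ with width $\lfloor N/8\rfloor$, loss $1/8$
and seed length at most $K_1$.
\end{lemma}
\begin{proof}
Fix $r$ with $(1+\gamma)^r\ge64$, and let $K_1\ge2^{r+1}$. Pad the input to a
length that is a multiple of $2^r$ and at most $2N$. Apply Lemma
\ref{lem:halve} $r$ times in succession, with independent seeds and
$\lambda=1/2$. The result has width at most $2N/2^r$ and loss $1-\phi$, where
$\phi=((1+\gamma)/2)^r$. Now output $\lceil3/\phi\rceil\le4/\phi$ such results
with independent seeds. Each multiplies the expected conditional entropy of
$Y$ by at most $1-\phi$, so the loss is at most $e^{-3}<1/8$. The width is at
most $8N/(1+\gamma)^r\le N/8$, and the seed length is constant.
\end{proof}

\begin{lemma}\label{lem:pascal}
There is an absolute integer $A_1\ge1$ such that for $R\ge2$, $a>0$ and
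$N\ge R^{A_1}a$, there is a linear $(a,a/R,1/R)$-reducer on $\F^N$ with width
at most $N/R$ and seed length $O(\lg R)$.
\end{lemma}
\begin{proof}
We may assume $a\ge1$. We define families $G^n_{i,j}$ on $\F^n$. For
$i,j\ge1$, let $G^n_{0,j}$ be the identity, let $G^n_{i,0}$ have width $0$,
and let
\[G^n_{i,j}(x)=\Big(G^{\lfloor n/8\rfloor}_{i-1,j}(g_s(x)),\ G^n_{i,j-1}(x)\Big).\]
Here $g_s$ is from Lemma \ref{lem:eighth}, and the two components share one
seed $s'$, independent of $s$. We claim that $G^n_{i,j}$ has
\[\text{seed length}\le(i+j)K_1,\qquad
\text{width}\le2^{i+j}8^{-i}n,\qquad\text{loss }2^{i+j}8^{-j}.\]
The base cases and the first two bounds are immediate by induction. For the
loss, put $W=g_s(Y)$. The entropy of $Y$ given the output is at most the
entropy of $W$ given the first component, plus the entropy of $Y$ given $W$
and the second component. Averaged over $s'$, this is at most
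\[2^{i+j-1}8^{-j}H(W)+2^{i+j-1}8^{-(j-1)}H(Y\mid W).\]
The claim follows from $H(W)\le H(Y)$ and $\E_sH(Y\mid W)\le H(Y)/8$.

Take $G^N_{r,r}$ with $r=\lceil2\lg R\rceil$. Lemma \ref{lem:eighth} is only
used on lengths at least $\lfloor N/R^6\rfloor$, which is at least $K_1a$ if
$A_1$ is large. The width is at most $N/R^2$ and the loss is at most $1/R^2$.
Lemma \ref{lem:peel} finishes the proof.
\end{proof}

Lemma \ref{lem:pascal} needs a length much larger than $a$ in order to make
the fibers small. The next lemma reaches width $O(a)$ however small we want
the fibers to be.

\begin{lemma}\label{lem:fibers}
For every $\eps\in(0,1)$ there is a $K_2\ge1$ such that for $a>0$, $T\ge2$ and
$N\le Ta$, there is a linear $(a,a/T,\eps)$-reducer on $\F^N$ with width at
most $K_2a$. Its seed length is $O(\lg T)$, with an absolute constant.
\end{lemma}
\begin{proof}
Put $\theta=1/(4A_1)$ and $S_0=\theta^{-2/\theta}$. All reducers in this proof
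are linear, and all implied constants are absolute.

\emph{(i) For $S\ge S_0$, $a'>0$ and input length at most $S^{2/\theta}a'$,
there is an $(a',a'S^{-\theta},S^{-\theta})$-reducer with width at most
$\sqrt S\,a'$ and seed length $O(\lg S)$.}
Take $R=S^{2\theta}$, so that $R^{A_1}=\sqrt S$. Compose reducers from Lemma
\ref{lem:pascal} for as long as the length exceeds $\sqrt S\,a'$. At most
$\theta^{-2}$ of them are needed, and $\theta^{-2}/R\le S^{-\theta}$.

\emph{(ii) For $S\ge S_0$ and input length at most $S^{1/\theta}a$, there is
an $(a/S,a/T^2,O(S^{-\theta}))$-reducer with width $O(a/\sqrt S)$ and seed
length $O(\lg T)$.}
Let $S_1=S$ and $S_{j+1}=S_j^{1+\theta}$. For each $j\ge1$ with $S_j<T^2$,
use (i) with $S_j$ and $a'=a/S_j$. This is an
$(a/S_j,a/S_{j+1},S_j^{-\theta})$-reducer of width at most $a/\sqrt{S_j}$.
Concatenate these. The widths and errors decrease at least geometrically, and
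the bounds on the seed lengths increase geometrically up to $O(\lg T)$. If
$S\ge T^2$, width $0$ suffices.

\emph{(iii) The construction.}
Let $B\ge S_0^{1/\theta}$ be large in terms of $\eps$, and put $B_i=B^{2^i}$.
We build $F_i$ for inputs of length at most $B_ia$, starting with the identity
$F_0$. For $i\ge1$, apply Lemma \ref{lem:combine} to
\begin{itemize}
\item $G$ from (i) with $S=B_i$ and $a'=a$, which has width at most $B_{i-1}a$;
\item $F=F_{i-1}$;
\item $F'$ from (ii) with $S=B_i^\theta$.
\end{itemize}
By induction, $F_i$ is an $(a,ia/T^2,\eps)$-reducer, since its error is at
most $\sum_jO(B_j^{-\theta^2})\le\eps$. Its width is at most
$Ba+\sum_jO(aB_j^{-\theta/2})\le2Ba$. Because $F$ and $F'$ share their seed,
the seed length satisfies
\[\sigma_i\le O(\lg B_i)+\max\{\sigma_{i-1},\,O(\lg T)\},\]
so $\sigma_i=O(\lg B_i+\lg T)$. Take the least $i$ with $B_i\ge T$. If $i=0$,
there is no seed. Otherwise $B_i<T^2$ and $i\le T$. The lemma follows with
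$K_2=2B$.
\end{proof}

\section{Using almost all the output bits}\label{sec:rate}
Lemmas \ref{lem:base} and \ref{lem:fibers} already give $k=|\Psi|^{\Omega(1)}$.
To get the exponent $1-\eta$, we bring the width down from $K_2a$ to nearly
$a$, at the cost of a constant number of seed bits.

\begin{lemma}\label{lem:rate}
The following statement $\mathrm R(\rho)$ holds for every $\rho\in(0,1)$. For
all fixed $B\ge1$ and $\eps\in(0,1)$, all large integers $a$ and all
$N\le Ba$, there is a linear $(a,\eps a,\eps)$-reducer on $\F^N$ with width at
most $a/\rho$ and seed length bounded independently of $a$.
\end{lemma}
\begin{proof}
We alternate with a second statement $\mathrm E(\rho)$: for all fixed $B$, all
large $w$ and all $N\le Bw$, there is a linear family on $\F^N$ with width $w$
and bounded seed length such that $\E_sH(g_s(Y))\ge\rho w$ whenever $Y$ is
uniform on at least $2^{3w}$ points.

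To start, use Lemma \ref{lem:fibers} with $\eps=1/4$,
$a=\lfloor w/K_2\rfloor$ and $T=\max\{4,2BK_2\}$. By Lemma
\ref{lem:entropy}, the expected output entropy is at least $a/2-1$. This
proves $\mathrm E(1/(4K_2))$. We will show that
\[\mathrm E(\rho)\ \Longrightarrow\ \mathrm R(\rho)\ \Longrightarrow\
\mathrm E\big(\rho+\gamma\rho(1-\rho)\big).\]
Iterating drives $\rho$ to $1$. This proves the lemma, as $\mathrm R(\rho)$
implies the same statement for smaller $\rho$.

\emph{From $\mathrm E$ to $\mathrm R$.}
Let $n\ge3/(\rho\eps)$ be a large constant integer and
$w=\lfloor a/(\rho n)\rfloor$, so that $3w\le\eps a$. Output the values of $n$
independently chosen members of the family from $\mathrm E(\rho)$. Let $x$ be
uniform in a set $X$ with $|X|\le2^a$. Let $\ell_i$ be the logarithm of the
number of elements of $X$ that agree with $x$ in the first $i$ values. Put
$\zeta_i=\ell_{i-1}-\ell_i$ if $\ell_{i-1}>\eps a$, and $\zeta_i=\rho w$
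otherwise.

Condition on the first $i-1$ seeds and values. Then $x$ is uniform on
$2^{\ell_{i-1}}$ points, so $\zeta_i$ has conditional mean at least $\rho w$.
The $i$th value has only $2^w$ possibilities, so $\zeta_i>w+z$ with
probability at most $2^{-z}$. Thus the conditional variance is $O(w^2)$.

If $\ell_n>\eps a$, then $\sum_i\zeta_i<(1-\eps)a$, whereas the conditional
means add up to at least $a-n$. The deviations from the conditional means are
martingale differences with total variance $O(nw^2)$. For large $a$,
Chebyshev's inequality gives
$\Pr[\ell_n>\eps a]=O(1/(\eps^2\rho^2n))$, which is at most $\eps$ for large
$n$. Now fix the best $x$ and apply Lemma \ref{lem:peel}.

\emph{From $\mathrm R$ to $\mathrm E$.}
Let $a=\lfloor\rho w\rfloor$, and let $G$ be a linear
$(a,\eps a,\eps)$-reducer of width $w$, with $\eps$ small in terms of $\rho$.
Using three independent seeds, we form $(P,Q)=(g_s(Y),g_{s'}(Y))$ and apply
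the family of Lemma \ref{lem:halve} to this pair.

Let $Y$ be uniform on $X$, where $|X|\ge2^{3w}$, and fix $s$. From each
nonempty fiber $X\cap g_s^{-1}(z)$ choose a uniformly random subset $C_z$ of
size $2^a$, or the whole fiber if it is smaller. Given $C=(C_z)_z$, define
$Y_C$ by drawing $z$ according to $g_s(Y)$ and then a uniform point of $C_z$.
The distribution of $Y$ is the average of those of the $Y_C$. By concavity, it
suffices to bound the expected output entropy for the input $Y_C$.

For this input, $H(Q\mid P=z)\le a\le\rho w$, so Lemma \ref{lem:halve} applies
with $\lambda=1-\rho$. The distribution of $P$ is unchanged. By Lemma
\ref{lem:entropy}, $\E_sH(P)\ge(1-2\eps)a-1$, and the same bound holds for
$\E_{s'}H(Q\mid P=z)$ when $|C_z|=2^a$. The smaller fibers have total
probability at most $2^{w+a}/|X|\le2^{-w}$. Hence
$\E H(P,Q)\ge2(1-2\eps)\rho w-O(1)$, and the expected output entropy is at
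least
\[\big(1+2\gamma(1-\rho)\big)(1-2\eps)\rho w-O(1).\]
For small $\eps$ and large $w$, this exceeds $(\rho+\gamma\rho(1-\rho))w$.
\end{proof}

We can now cover the whole range with polynomial degree.

\begin{lemma}\label{lem:top}
Fix $\eta,\eps\in(0,1)$ and let $m$ be large. We can sample a family of simple
tabulation functions $\Phi^c\to\Psi$ that is a $((1-\eta)m,0,\eps)$-reducer
except with probability at most $2^{-2cm}$. Its seed length is at most
$A_2\lg c+O_{\eta,\eps}(1)$, where $A_2$ is absolute.
\end{lemma}
\begin{proof}
Let $a=\lceil(1-\eta)m\rceil$. Take $K_0$ and $K_2$ for error $\eps/4$, and
put $\mu=\min\{\eps/4,\eta/(4K_2)\}$. Let $T=K'c$, with $K'$ large in terms of
$\eta$ and $\eps$. A key has at most $cm\le Ta$ bits. We use three linear
families:
\begin{itemize}
\item $G_1$, on keys, is an $(a,a/T,\eps/4)$-reducer of width at most $K_2a$
(Lemma \ref{lem:fibers}).
\item $G_2$, on the range of $G_1$, is an $(a,\mu a,\mu)$-reducer of width at
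most $(1+\eta/4)a$ (Lemma \ref{lem:rate}).
\item $G_3$, on the range of $G_1$, is a $(\mu a,a/T,\eps/4)$-reducer of width
at most $K_2\mu a\le\eta a/4$ (Lemma \ref{lem:fibers}, using $K_2a\le T\mu a$).
\end{itemize}
Concatenate $G_2$ and $G_3$, and compose $G_1$ with the result. This is a
linear $(a,b,3\eps/4)$-reducer with $b=2a/T$. Its width is at most
$(1+\eta/2)a\le(1-\eta/2)m+2$, and its seed length is
$O(\lg T)+O_{\eta,\eps}(1)$.

If $b<1$, we are done. Otherwise let $w=\lfloor\eta m/4\rfloor$. For large
$K'$ we have $w\ge K_0cb$. So Lemma \ref{lem:base} provides a
$(b,0,\eps/4)$-reducer of width $w$ with $O_{\eta,\eps}(c)$ members.
Concatenating the two gives an $(a,0,\eps)$-reducer of width at most $m$. Each
member is a linear map paired with a simple tabulation function, and is
therefore a simple tabulation function.
\end{proof}

\section{Fewer output characters for smaller sets}\label{sec:tradeoff}
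It remains to replace $c^{O(1)}$ by $c\,t^{O(1)}$ when $t$ is small. Lemma
\ref{lem:base} has width proportional to $c\lg k$. We show that this width can
be halved repeatedly, at a constant factor in the degree each time. First we
need to reduce errors cheaply.

\begin{lemma}\label{lem:walk}
Suppose $G$ has seed length $\sigma$, and $\E_s|g_s(X)|\ge\frac34|X|$ whenever
$|X|\le2^a$. For $0<\eps\le1/2$ there is an $(a,0,\eps)$-reducer with seed
length $\sigma+O(\lg(1/\eps))$ whose members are tuples of $O(\lg(1/\eps))$
members of $G$.
\end{lemma}
\begin{proof}
At least $2|g_s(X)|-|X|$ elements of $X$ are alone in their fibers. So every
nonempty $X$ with $|X|\le2^a$ has an element that is alone for at least half
the seeds. A random walk of length $O(\lg(1/\eps))$ on an explicit
constant-degree expander on the seeds misses any given half of them with
probability at most $\eps$ \cite{AKS87}. Output the values for all seeds on
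the walk, and apply Lemma \ref{lem:peel}.
\end{proof}

Fix a large constant power of two $\tau$, and put $\beta=\tau^3$ and
$\eps_0=1/(100\beta)$.

\begin{lemma}\label{lem:merge}
Let $a>0$. Let $F$ be an $(a,0,\eps_0)$-reducer of width at most $w$, and $F'$
an $(a/\tau,0,\eps_0)$-reducer of width at most $w/\tau$. Suppose both have
seed length $\sigma$ and consist of simple tabulation functions on
$\Phi^{c'}$. Then we can construct an $(a,0,\eps_0)$-reducer of simple
tabulation functions on $\Phi^{\beta c'}$, with width at most $\beta w/2$ and
seed length $\sigma+O(1)$.
\end{lemma}
\begin{proof}
Split a key into blocks $x^0,\dots,x^{\beta-1}\in\Phi^{c'}$. Fix a binary
matrix $\Pi$ with $\beta$ columns and $O(\tau^2\lg\tau)$ rows in which any
$200\tau^2$ columns are linearly independent. The columns can be chosen
greedily. Our seed consists of a seed $s$ for both $F$ and $F'$, and
independent uniform indices $i_1,\dots,i_{\tau^2}\in[\beta]$. We output
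\begin{enumerate}
\item $f_s(x^i)$ for $i=i_1,\dots,i_{\tau^2}$;
\item $f'_s(x^i)$ for all $i\in[\beta]$;
\item the product of $\Pi$ with the vector $(f_s(x^i))_{i\in[\beta]}$, taken
bit by bit.
\end{enumerate}
This is a simple tabulation function of width $O(w\tau^2\lg\tau)$.

Let $Y$ be uniform on a set $X$ with $|X|\le2^a$. We show that $Y$ can usually
be decoded from $X$, the seed and the output. Let $W$ be the tuple of sampled
blocks of $Y$. Let $\Lambda_i$ be the set of values of $Y^i$ that have
probability at least $2^{-a/\tau}$ given the indices and $W$. It has at most
$2^{a/\tau}$ elements and does not depend on $s$. Consider three events:
\begin{itemize}
\item[(a)] for some $i$, $F$ does not keep $Y^i$ as an element of
$\{x^i:x\in X\}$;
\item[(b)] for some $i$, $Y^i\in\Lambda_i$ but $F'$ does not keep it as an
element of $\Lambda_i$;
\item[(c)] $Y^i\notin\Lambda_i$ for more than $100\tau^2$ indices $i$.
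\end{itemize}
Each of (a) and (b) has probability at most $\beta\eps_0=1/100$. For (c),
consider the expected entropy of a random block given $j$ other independently
sampled blocks. These numbers are nonincreasing in $j$, and by the chain rule
their sum is at most $a$. So $H(Y^i\mid W)$ is at most $a/\tau^2$ on average
over $i$ and the sampled indices. By Markov's inequality,
$\Pr[Y^i\notin\Lambda_i]\le\tau H(Y^i\mid W)/a$ for fixed indices. The
expected number of $i$ with $Y^i\notin\Lambda_i$ is thus at most
$\beta/\tau=\tau^2$, and (c) has probability at most $1/100$.

Suppose none of the events occurs. Part 1 of the output reveals $W$, hence all
the $\Lambda_i$. Using part 2, guess each $Y^i$ as the kept element of
$\Lambda_i$ with the right value, or arbitrarily if there is none. At most
$100\tau^2$ guesses are wrong. Applying $f_s$ to the guesses gives a vector
that differs from $(f_s(Y^i))_i$ in at most $100\tau^2$ entries, and part 3
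determines the difference. Finally, $f_s(Y^i)$ reveals $Y^i$ for every $i$.

So the expected number of distinct outputs on $X$ is at least $0.97|X|$.
Lemma \ref{lem:walk} brings the error down to $\eps_0$. The width becomes
$O(w\tau^2\lg^2\tau)$, which is at most $\beta w/2$ for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We need a $(\lg k,0,\eps/2)$-reducer of simple tabulation functions with width
at most $m$. Take $K_0$ from Lemma \ref{lem:base} for error $\eps_0$. Let
$K_3\ge4K_0$ be large in terms of $\eps$, and put $r=\lceil\lg(K_3t)\rceil$.

If $\beta^r>c$, we use Lemma \ref{lem:top} with error $\eps/2$. The degree is
$O_{\eta,\eps}(c^{A_2})=O_{\eta,\eps}(t^{A_2\lg\beta})$.

Suppose now that $\beta^r\le c$. Put $c_0=\lceil c/\beta^r\rceil$, and pad the
keys with fixed characters to length $c_0\beta^r\le2c$. The padding only adds
a constant to each output, which we can absorb in a table. Let
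$a=tm/c\ge\lg k$ and $a_j=a/\tau^j$. For $0\le j\le r$, we take an
$(a_j,0,\eps_0)$-reducer $F_{0,j}$ on $\Phi^{c_0}$ of width at most
$2K_0c_0a_j$. If $a_j<1$, width $0$ suffices. Otherwise we use Lemma
\ref{lem:base} with $w=\lceil K_0c_0a_j\rceil$. Here
\[K_0m/(\beta\tau)^r\le w\le4K_0tm/\beta^r\le m,\]
so all these families can have the same number $D\le2c(\beta\tau)^r$ of
members. The probability that any of them fails is at most
$(r+1)2^{-2cm}\le|\Psi|^{-c}$.

For $i\ge1$ and $i+j\le r$, build $F_{i,j}$ from $F_{i-1,j}$ and
$F_{i-1,j+1}$ by Lemma \ref{lem:merge}. By induction, $F_{i,j}$ is an
$(a_j,0,\eps_0)$-reducer on $\Phi^{c_0\beta^i}$, with width at most
$(\beta/2)^i\cdot2K_0c_0a_j$ and seed length $\lg D+O(i)$. In particular,
$F_{r,0}$ has width at most $4K_0tm/2^r$. Apply Lemma \ref{lem:walk} to it
with error $\eps/2$. By the choice of $K_3$, the width is then at most
$K_3tm/2^r\le m$. The degree is $D\cdot2^{O(r)}(2/\eps)^{O(1)}=
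O_\eps(c\,t^{O(1)})$, with an absolute exponent.

In both cases, a member of the final family is assembled from the matrices of
Theorem \ref{thm:dim} and the random tables by recursions of total size
polynomial in $c$. So each table entry is computed in time polynomial in $cm$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AKS87} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi.
Deterministic simulation in LOGSPACE. In \emph{Proc.\ STOC}, 1987.

\bibitem{BZ19} B.~Bauwens and M.~Zimand.
Universal almost optimal compression and Slepian--Wolf coding in probabilistic
polynomial time. arXiv:1911.04268.

\bibitem{BY13} J.~Bourgain and A.~Yehudayoff.
Expansion in $\mathrm{SL}_2(\mathbb R)$ and monotone expanders.
\emph{Geom.\ Funct.\ Anal.}, 23, 2013.

\bibitem{Che10} M.~Cheraghchi.
\emph{Applications of Derandomization Theory in Coding}. PhD thesis, EPFL,
2010. arXiv:1107.4709.

\bibitem{CPT15} T.~Christiani, R.~Pagh, and M.~Thorup.
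From independence to expansion and back again. In \emph{Proc.\ STOC}, 2015.
arXiv:1506.03676.

\bibitem{DS11} Z.~Dvir and A.~Shpilka.
Towards dimension expanders over finite fields. \emph{Combinatorica}, 31, 2011.

\bibitem{GGMT25} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao.
On a conjecture of Marton. \emph{Ann.\ of Math.}, 201, 2025. arXiv:2311.05762.

\bibitem{GUV09} V.~Guruswami, C.~Umans, and S.~Vadhan.
Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes.
\emph{J.~ACM}, 56(4), 2009.

\bibitem{LPPPYZ24} K.~G. Larsen, R.~Pagh, G.~Persiano, T.~Pitassi, K.~Yeo, and
O.~Zamir. Optimal non-adaptive cell probe dictionaries and hashing.
In \emph{Proc.\ ICALP}, 2024. arXiv:2308.16042.

\bibitem{Li26} X.~Li.
Asymptotically optimal two source extractors for arbitrary constant entropy
rate. arXiv:2611.32086, 2026.

\bibitem{LZ24} X.~Li and Y.~Zhong.
Explicit directional affine extractors and improved hardness for linear
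branching programs. In \emph{Proc.\ CCC}, 2024. arXiv:2304.11495.

\bibitem{RSW06} O.~Reingold, R.~Shaltiel, and A.~Wigderson.
Extracting randomness via repeated condensing. \emph{SIAM J.\ Comput.}, 35,
2006.

\bibitem{Sie04} A.~Siegel.
On universal classes of extremely random constant-time hash functions.
\emph{SIAM J.\ Comput.}, 33, 2004.

\bibitem{Tao10} T.~Tao.
Sumset and inverse sumset theory for Shannon entropy.
\emph{Combin.\ Probab.\ Comput.}, 19, 2010.

\bibitem{Tho13} M.~Thorup.
Simple tabulation, fast expanders, double tabulation, and high independence.
In \emph{Proc.\ FOCS}, pages 90--99, 2013. arXiv:1311.3121.

\bibitem{WC81} M.~N. Wegman and J.~L. Carter.
New hash functions and their use in authentication and set equality.
\emph{J.~Comput.\ Syst.\ Sci.}, 22, 1981.

\bibitem{WZ99} A.~Wigderson and D.~Zuckerman.
Expanders that beat the eigenvalue bound: explicit construction and
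applications. \emph{Combinatorica}, 19, 1999.
\end{thebibliography}

\end{document}
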